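\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of Loewner's theorem\\ for maps on operator domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mori and \v Semrl identifies local order isomorphisms of operator domains with boundary values of biholomorphic automorphisms of the generalized upper half-plane. We give a short self-contained proof. After conjugation by the inversion, an order isomorphism of operator intervals permutes the level sets of vector states, and this reduces the hard direction to Cauchy's functional equation on the half-line. The proof uses no projective geometry and no structure theorem for order automorphisms or isometries of $B(H)$, and it is the same in every dimension.
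\end{abstract}

\section{Introduction}

Loewner \cite{Low} proved that a non-constant real function on an open interval is operator monotone exactly when it continues to a holomorphic self-map of the upper half-plane. Mori and \v Semrl \cite{MS} found a counterpart of this theorem for maps on sets of operators that need not come from the functional calculus. Our aim is to give a simpler proof of their result.

Throughout, $H$ is a complex Hilbert space with $\dim H\ge2$. We write $B(H)$ for the bounded operators on $H$, with the norm topology, and $S(H)$ for the self-adjoint ones. The notation $X<Y$ means that $Y-X$ is positive and invertible. The generalized upper and lower half-planes are
$$
\Pi=\{X+iY : X,Y\in S(H),\ Y>0\},\qquad \Pi^*=\{Z^*:Z\in\Pi\}.
$$
An operator domain is a nonempty connected open subset of $S(H)$. A bijection $\phi$ between subsets of $S(H)$ is an order isomorphism if $X\le Y\iff\phi(X)\le\phi(Y)$. A map from an operator domain $U$ into $S(H)$ is a local order isomorphism if each point of $U$ lies in an operator domain $V\subset U$ that is mapped order isomorphically onto an operator domain.

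We denote by $\cL$ the group of real-linear order automorphisms of $S(H)$. For $A\in S(H)$ we put
$$
\cD_A=\{Z\in B(H): I+AZ\text{ is invertible}\},\qquad \Theta_A(Z)=Z(I+AZ)^{-1},\quad Z\in\cD_A .
$$
The equivalence of (i), (ii) and (iii) below is the main theorem of Mori and \v Semrl \cite[Theorem 1.1]{MS}. Condition (iv) is a variant of their explicit formula, and we will compare each of the other conditions with it.

\begin{theorem}\label{main}
For a map $\phi$ from an operator domain $U$ into $S(H)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is a local order isomorphism.
\item[(ii)] There is exactly one continuous map on $U\cup\Pi$ that extends $\phi$ and restricts to a biholomorphic automorphism of $\Pi$.
\item[(iii)] $\phi$ extends to a biholomorphic map $\Phi:\cU\to\cV$ between connected open subsets of $B(H)$ such that $U\cup\Pi\cup\Pi^*\subset\cU$, $\Phi(\Pi)=\Pi$ and $\Phi(\Pi^*)=\Pi^*$.
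\item[(iv)] There are $X_0\in U$, $A\in S(H)$ and $M\in\cL$ such that for all $X\in U$ we have $M(X-X_0)\in\cD_A$ and
$$
\phi(X)=\phi(X_0)+\Theta_A(M(X-X_0)).
$$
\end{itemize}
\end{theorem}

The proof in \cite{MS} rests on two substantial inputs. The passage from (i) to (ii) uses \v Semrl's description of the order automorphisms of $[0,I]$ \cite{Se1,Se2}. The passage from (ii) to (iii) uses results of Harris \cite{Har} together with the description of the linear isometries of $B(H)$. Shorter routes to the first input are known. Drnov\v sek \cite{Drn} reduced it to Moln\'ar's theorem on order automorphisms of the positive cone \cite{Mol}; see also \cite{RW}. The linearity in Moln\'ar's theorem was reproved by Lemmens, van Gaans and van Imhoff \cite{LGI}. Following Noll and Sch\"affer \cite{NS}, they study the affine geometry of extreme half-lines, obtain linearity on finite rank operators, and then pass to suprema and infima. Recently \v Semrl \cite{Se3} gave a direct proof based on the fundamental theorem of projective geometry, with a separate argument for $\dim H=2$.

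We need neither input. An order isomorphism $\phi$ of intervals $[0,B]\to[0,C]$ permutes the rays of rank-one operators, and the rank-one operators below $X$ record the quadratic form of $X^{-1}$. Hence $Y\mapsto\phi(Y^{-1})^{-1}$ respects the level sets of the functions $Y\mapsto\la Yu,u\ra$. A map with this property is affine for a very simple reason (Lemma~\ref{key}), and the argument reaches all operators at once, whatever their rank. The second simplification is that we never determine the elements of $\cL$. We only need to know that conjugation by the inversion preserves $\cL$, which is a special case of the same argument. Finally, a polynomial identity describing the graph of $\Theta_A$ replaces both the gluing of local extensions and the study of their boundary behaviour.

Several ingredients are borrowed, although all of them are proved here. Testing an operator against rank-one operators is the method of strength functions of Busch and Gudder \cite{BG}. The passage from an interval to the cone by inversion appears in \cite{Drn,RW}. Identity (\ref{para}) below is the parallelogram identity of \cite{NS,LGI}, obtained there in a different way. For homogeneous order isomorphisms, an induced action on pure states is used in \cite{RT}. The maps $\Theta_A$, Lemma~\ref{local}, and the reduction to Cartan's theorem in Section~\ref{holo} come from \cite{MS}.

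In Section~\ref{easy} we show that (iv) implies (i) and (iii). Section~\ref{hard} contains the hard direction, from (i) to (iv). In Section~\ref{holo} we go from (ii) to (iv) and finish the proof. We close with a few remarks.

\section{From the formula to biholomorphic maps and local order isomorphisms}\label{easy}

We use the usual notation for operator intervals, for instance $[0,\infty)=\{X: X\ge0\}$ and $(0,B]=\{X:0<X\le B\}$.

Every $M\in\cL$ is bounded, because it maps the unit ball $[-I,I]$ into $[-M(I),M(I)]$. The same holds for $M^{-1}$, so $M$ preserves the interior $(0,\infty)$ of the positive cone. We extend $M$ by $M(X+iY)=M(X)+iM(Y)$. The extension is a bounded complex-linear bijection of $B(H)$ with $M(\Pi)=\Pi$ and $M(\Pi^*)=\Pi^*$.

\begin{lemma}\label{theta}
Let $A\in S(H)$.
\begin{itemize}
\item[(a)] Operators $Z,W\in B(H)$ satisfy $Z\in\cD_A$ and $W=\Theta_A(Z)$ if and only if
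\begin{equation}\label{graph}
Z-W=WAZ=ZAW .
\end{equation}
\item[(b)] $\Theta_A$ maps $\cD_A$ biholomorphically onto $\cD_{-A}$, its inverse is $\Theta_{-A}$, and it sends self-adjoint operators to self-adjoint operators.
\item[(c)] If $Z$ and $Z^{-1}+A$ are invertible, then $Z\in\cD_A$ and $\Theta_A(Z)=(Z^{-1}+A)^{-1}$.
\item[(d)] $\cD_A$ contains $\Pi$ and $\Pi^*$, and $\Theta_A$ maps each of them onto itself.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $W=\Theta_A(Z)$, then $W(I+AZ)=Z$, and therefore $(Z-W-ZAW)(I+AZ)=0$. These two equations give (\ref{graph}). Conversely, (\ref{graph}) shows that $I-AW$ is a two-sided inverse of $I+AZ$ and that $W(I+AZ)=Z$.

(b) Clearly $\Theta_A$ is holomorphic on the open set $\cD_A$. The rest holds because (\ref{graph}) is invariant under $(Z,W,A)\mapsto(W,Z,-A)$ and under $(Z,W)\mapsto(Z^*,W^*)$.

(c) Write $I+AZ=(Z^{-1}+A)Z$.

(d) An element $Z=X+iY=Y^{1/2}(Y^{-1/2}XY^{-1/2}+iI)Y^{1/2}$ of $\Pi$ is invertible, and $\im (Z^{-1})=-Z^{-1}Y(Z^{-1})^*$. So the inversion interchanges $\Pi$ and $\Pi^*$. The translation by $A$ preserves both sets, and (c) applies.
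\end{proof}

\begin{proposition}\label{ivto}
Condition (iv) implies (iii) and (i).
\end{proposition}
\begin{proof}
After translations we may assume that $X_0=\phi(X_0)=0$. The map $\Theta_A\circ M$ is biholomorphic from $M^{-1}(\cD_A)$ onto $\cD_{-A}$, extends $\phi$, and maps each of $\Pi$, $\Pi^*$ onto itself. The set $U\cup\Pi\cup\Pi^*$ is connected, since $\Pi$ and $\Pi^*$ are convex and $U$ lies in the closure of both. We get (iii) by taking for $\cU$ the component of $M^{-1}(\cD_A)$ that contains this set, and for $\cV$ its image.

To prove (i) we may also assume that $M$ is the identity. Let $X\in\cD_A\cap S(H)$ and $T=(I+AX)^{-1}=I-A\Theta_A(X)$. The derivative of $\Theta_A$ at $X$ is
$$
E\mapsto ET-XTAET=T^*ET,
$$
which is a positive map. Integrating along segments, we see that $\Theta_A$ preserves order on each convex subset of $\cD_A\cap S(H)$. The same is true with $-A$ in place of $A$. Given $X\in U$, choose an open ball $V\subset U$ about $X$ so small that $\Theta_A(V)$ lies in a ball contained in $\cD_{-A}\cap S(H)$. By Lemma~\ref{theta}(b), $\Theta_A(V)$ is an operator domain, and both $\Theta_A|_V$ and its inverse preserve order.
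\end{proof}

\section{From local order isomorphisms to the formula}\label{hard}

For a unit vector $u$, let $P_u$ be the projection onto its span. If $R\ge0$ has rank one, then $[0,R]=\{tR:0\le t\le1\}$. In particular, two positive operators of rank one are comparable exactly when they are proportional. We start with three well-known facts.

\begin{lemma}\label{rankone}
Let $X\ge0$.
\begin{itemize}
\item[(a)] $X$ has rank one if and only if $X\ne0$ and $[0,X]$ is totally ordered.
\item[(b)] If $X>0$ and $t>0$, then $tP_u\le X\iff t\la X^{-1}u,u\ra\le1$.
\item[(c)] $X>0$ if and only if for every unit vector $u$ there is $t>0$ with $tP_u\le X$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $X$ has rank at least two, choose unit vectors $u,w$ with $X^{1/2}u$ and $X^{1/2}w$ linearly independent. Then $X^{1/2}P_uX^{1/2}$ and $X^{1/2}P_wX^{1/2}$ are incomparable elements of $[0,X]$. The converse was noted above.

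(b) The positive operator $X^{-1/2}P_uX^{-1/2}$ has norm $\la X^{-1}u,u\ra$.

(c) One direction follows from (b). If $X$ is not invertible, there is an unbounded sequence $(y_n)$ with $\la Xy_n,y_n\ra\le1$. By the uniform boundedness principle, $|\la y_n,u\ra|^2=\la P_uy_n,y_n\ra$ is unbounded for some unit vector $u$. Then $tP_u\le X$ fails for every $t>0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $G$ be an order automorphism of $[0,\infty)$. Suppose that for every unit vector $v$ there is a unit vector $u$ such that, for all $Y_1,Y_2\ge0$,
\begin{equation}\label{level}
\la Y_1u,u\ra=\la Y_2u,u\ra\iff\la G(Y_1)v,v\ra=\la G(Y_2)v,v\ra .
\end{equation}
Then $G$ extends to an element of $\cL$.
\end{lemma}
\begin{proof}
Clearly $G(0)=0$. Let $R,S\ge0$ be of rank one and not proportional. By Lemma~\ref{rankone}(a), $G(R)$ and $G(S)$ have rank one. They are incomparable, hence linearly independent. For each unit vector $v$, two applications of (\ref{level}) give
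$$
\la (G(R+S)-G(R))v,v\ra=0\iff\la Su,u\ra=0\iff\la G(S)v,v\ra=0 .
$$
Thus the positive operators $G(R+S)-G(R)$ and $G(S)$ have the same kernel. This kernel has codimension one, so they are proportional. The roles of $R$ and $S$ can be exchanged, and so
$$
G(R)+\alpha G(S)=G(R+S)=\beta G(R)+G(S)
$$
for some $\alpha,\beta\in\R$. Linear independence forces $\alpha=\beta=1$, that is,
\begin{equation}\label{para}
G(R+S)=G(R)+G(S).
\end{equation}

Now fix $v$ and a corresponding $u$, and put $g(t)=\la G(tI)v,v\ra$ for $t\ge0$. By (\ref{level}),
$$
\la G(Y)v,v\ra=g(\la Yu,u\ra),\qquad Y\ge0 .
$$
As $\dim H\ge2$, there is a unit vector $w$ with $|\la u,w\ra|^2=1/2$. For $a,b>0$, identity (\ref{para}) with $R=aP_u$ and $S=2bP_w$ yields $g(a+b)=g(a)+g(b)$. Being additive and nonnegative, $g$ is monotone, and hence $g(t)=g(1)t$.

So $Y\mapsto\la G(Y)v,v\ra$ is additive and positively homogeneous for every $v$, and therefore so is $G$. The formula $Y_1-Y_2\mapsto G(Y_1)-G(Y_2)$ then defines a linear bijection of $S(H)$ that maps $[0,\infty)$ onto itself.
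\end{proof}

\begin{proposition}\label{interval}
Let $B,C>0$ and let $\phi:[0,B]\to[0,C]$ be an order isomorphism. Then $\phi$ maps $(0,B]$ onto $(0,C]$, and there are $L\in\cL$ and $A\in S(H)$ such that
$$
\phi(X)^{-1}=L(X^{-1})+A,\qquad X\in(0,B].
$$
\end{proposition}
\begin{proof}
By Lemma~\ref{rankone}(a), $\phi$ preserves rank one in both directions. On the rank-one elements of $[0,B]$, comparability is an equivalence relation whose classes are the nonempty sets $\ell_u=\{tP_u: t>0,\ tP_u\le B\}$. So $\phi$ maps these classes bijectively onto the analogous classes $\ell'_v$ in $[0,C]$. By Lemma~\ref{rankone}(c), an element of either interval is invertible exactly when it dominates a member of each class. This proves the first assertion.

Given a unit vector $v$, choose $u$ with $\phi(\ell_u)=\ell'_v$. By Lemma~\ref{rankone}(b), two operators $X_1,X_2\in(0,B]$ dominate the same members of $\ell_u$ if and only if $\la X_1^{-1}u,u\ra=\la X_2^{-1}u,u\ra$. The same applies to $\phi(X_1)$, $\phi(X_2)$ and $\ell'_v$. Hence
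\begin{equation}\label{inv}
\la X_1^{-1}u,u\ra=\la X_2^{-1}u,u\ra\iff\la\phi(X_1)^{-1}v,v\ra=\la\phi(X_2)^{-1}v,v\ra .
\end{equation}
The inversion reverses the order on $(0,\infty)$, so
$$
G(Y)=\phi\big((Y+B^{-1})^{-1}\big)^{-1}-C^{-1}
$$
defines an order automorphism of $[0,\infty)$. By (\ref{inv}) it satisfies (\ref{level}), and thus it extends to some $L\in\cL$. Put $Y=X^{-1}-B^{-1}$ and $A=C^{-1}-L(B^{-1})$.
\end{proof}

\begin{corollary}\label{flip}
For every $L\in\cL$ there is $M\in\cL$ such that $L(X^{-1})=M(X)^{-1}$ for all $X>0$.
\end{corollary}
\begin{proof}
Proposition~\ref{interval}, applied to $L:[0,I]\to[0,L(I)]$, gives $M\in\cL$ and $A\in S(H)$ with $L(Y)^{-1}=M(Y^{-1})+A$ for $Y\in(0,I]$. For $X>0$ and small $t>0$, the choice $Y=tX^{-1}$ gives $L(X^{-1})^{-1}=M(X)+tA$. Let $t\to0$.
\end{proof}

It remains to localize.

\begin{lemma}\label{local}
Let $\phi:V\to V'$ be an order isomorphism between open subsets of $S(H)$, and let $X\in V$. Then there are $X_-<X<X_+$ such that $[X_-,X_+]\subset V$, $\phi(X_-)<\phi(X_+)$ and $\phi([X_-,X_+])=[\phi(X_-),\phi(X_+)]$.
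\end{lemma}
\begin{proof}
We first show that $Y_0<Y$ implies $\phi(Y_0)<\phi(Y)$ for $Y_0,Y\in V$. We may assume that $Y_0=\phi(Y_0)=0$. Given a unit vector $u$, choose $t>0$ with $tP_u\in V'$ and put $Z=\phi^{-1}(tP_u)\ge0$. For small $s\in(0,1)$ we have $sZ\in V$ and $sZ\le Y$. Then $\phi(sZ)$ is a nonzero element of $[0,tP_u]$, so it is a positive multiple of $P_u$, and it lies below $\phi(Y)$. Lemma~\ref{rankone}(c) gives $\phi(Y)>0$.

Choose $\delta>0$ such that $J=[\phi(X)-\delta I,\phi(X)+\delta I]\subset V'$. By the first paragraph, applied to $\phi^{-1}$, we have $\phi^{-1}(\phi(X)-\delta I)<X<\phi^{-1}(\phi(X)+\delta I)$. For small $\varepsilon>0$ the operators $X_\pm=X\pm\varepsilon I$ therefore satisfy $[X_-,X_+]\subset V$ and $\phi(X_\pm)\in J$. Hence $[\phi(X_-),\phi(X_+)]\subset J\subset V'$, and the assertions follow.
\end{proof}

\begin{theorem}\label{ito}
Condition (i) implies (iv).
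\end{theorem}
\begin{proof}
By Lemma~\ref{local}, each point of $U$ lies in an open interval $(X_-,X_+)$ such that $X\mapsto\phi(X_-+X)-\phi(X_-)$ is an order isomorphism of the kind treated in Proposition~\ref{interval}. That proposition, Corollary~\ref{flip} and Lemma~\ref{theta}(c) provide $A\in S(H)$ and $M\in\cL$ with
\begin{equation}\label{loc}
\phi(X)-\phi(X_-)=\big(M(X-X_-)^{-1}+A\big)^{-1}=\Theta_A(M(X-X_-))
\end{equation}
for $X\in(X_-,X_+)$. In particular, $\phi$ is real-analytic on $U$.

Fix one such interval, with its $A$ and $M$, and put $X_0=X_-$. The operators $Z=M(X-X_0)$ and $W=\phi(X)-\phi(X_0)$ are real-analytic functions of $X\in U$. By (\ref{loc}) they satisfy the polynomial equations (\ref{graph}) on a nonempty open set. Since $U$ is connected, the identity theorem shows that they satisfy (\ref{graph}) on all of $U$. By Lemma~\ref{theta}(a), this is (iv).
\end{proof}

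\section{From biholomorphic maps to the formula}\label{holo}

Let $\cB$ be the open unit ball of $B(H)$. We need H.~Cartan's linearity theorem (see \cite[Theorem 1]{Har}), and we include its classical proof.

\begin{lemma}\label{cartan}
A biholomorphic automorphism $f$ of $\cB$ with $f(0)=0$ is the restriction of a surjective linear isometry of $B(H)$.
\end{lemma}
\begin{proof}
For $|\lambda|=1$, the map $h(Z)=f^{-1}(\lambda^{-1}f(\lambda Z))$ sends $\cB$ into itself, fixes $0$, and has the identity as its derivative at $0$. If $h$ is not the identity, its Taylor series begins with $Z+Q(Z)$, where $Q\neq0$ is homogeneous of degree at least two. The series of the $n$-th iterate of $h$ then begins with $Z+nQ(Z)$, and Cauchy's inequality gives $\|nQ(Z)\|\le1$ for all $Z\in\cB$ and all $n$. This is impossible. So $f(\lambda Z)=\lambda f(Z)$ whenever $|\lambda|=1$, and only the linear term survives in the Taylor series of $f$. A linear map that takes $\cB$ bijectively onto $\cB$ is a surjective isometry.
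\end{proof}

\begin{proposition}\label{auto}
Let $\Phi$ be a biholomorphic automorphism of $\Pi$ such that $\Phi(itI)\to0$ as $t\downarrow0$. Then $\Phi=\Theta_A\circ M$ on $\Pi$ for some $A\in S(H)$ and $M\in\cL$.
\end{proposition}
\begin{proof}
Write $\Phi(iI)^{-1}=A-iB$ with $A\in S(H)$ and $B>0$. By Lemma~\ref{theta},
$$
F(Z)=B^{1/2}\,\Theta_{-A}(\Phi(Z))\,B^{1/2}
$$
is a biholomorphic automorphism of $\Pi$ with $F(iI)=iI$ and $F(itI)\to0$ as $t\downarrow0$. It suffices to show that $F$ agrees on $\Pi$ with an element of $\cL$.

The Cayley transform $c(Z)=I-2i(Z+iI)^{-1}$ is biholomorphic from $\{Z:Z+iI\text{ invertible}\}$ onto $\{W:I-W\text{ invertible}\}$. It maps $\Pi$ onto $\cB$, because
$$
I-c(Z)^*c(Z)=4\,\big((Z+iI)^{-1}\big)^*(\im Z)(Z+iI)^{-1}.
$$
As $c(iI)=0$, Lemma~\ref{cartan} gives a surjective linear isometry $N$ of $B(H)$ with $c\circ F=N\circ c$ on $\Pi$. Evaluating at $itI$, letting $t\downarrow0$ and using $c(0)=-I$, we get $N(I)=I$. For each unit vector $v$, the functional $Z\mapsto\la N(Z)v,v\ra$ has norm one and takes the value one at $I$, so it is positive. Thus $N$ is positive, and so is $N^{-1}$. This means that $N\in\cL$.

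By Corollary~\ref{flip} there is $M\in\cL$ with $N(X^{-1})=M(X)^{-1}$ for $X>0$. In particular $M(I)=I$. For $Y>0$ we obtain
$$
c(F(iY))=N\big(I-2(Y+I)^{-1}\big)=I-2(M(Y)+I)^{-1}=c(M(iY)),
$$
so $F(iY)=M(iY)$. Finally, let $X\in S(H)$ and $Y>0$. The function $z\mapsto(F-M)(iY+zX)$ is holomorphic in a strip about the real axis and vanishes for small imaginary $z$. Hence it vanishes at $z=1$, and $F=M$ on $\Pi$.
\end{proof}

\begin{theorem}\label{iito}
Suppose that $\phi:U\to S(H)$ has a continuous extension $\Phi$ to $U\cup\Pi$ that restricts to a biholomorphic automorphism of $\Pi$. Then (iv) holds, and $\Phi$ is the only such extension.
\end{theorem}
\begin{proof}
After translations we may assume that $0\in U$ and $\phi(0)=0$. By Proposition~\ref{auto}, $\Phi=\Theta_A\circ M$ on $\Pi$. For $X\in U$ and $t>0$, the pair $Z=M(X+itI)$, $W=\Phi(X+itI)$ satisfies (\ref{graph}). Letting $t\downarrow0$, we see that the pair $Z=M(X)$, $W=\phi(X)$ does too. Lemma~\ref{theta}(a) now gives (iv) with $X_0=0$.

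It follows that $M$ is the derivative of $\phi$ at $0$, and that $A=\phi(X)^{-1}-M(X)^{-1}$ for any $X\in U$ with $X>0$. So $\phi$ determines $M$ and $A$, and hence $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (i) and (iv) are equivalent by Theorem~\ref{ito} and Proposition~\ref{ivto}, and the latter also shows that (iv) implies (iii). If (iii) holds, then restriction to $U\cup\Pi$ gives an extension as in (ii), which is unique by Theorem~\ref{iito}. By the same theorem, (ii) implies (iv).
\end{proof}

\section{Final remarks}

It is classical that each $M\in\cL$ has the form $M(X)=TXT^*$, $X\in S(H)$, with $T$ a bounded linear or conjugate-linear bijection of $H$; see \cite{Kad,Mol}. Since $\Theta_A(TXT^*)=T\Theta_{T^*AT}(X)T^*$, this turns (iv) into the explicit formula of \cite{MS}. As we have seen, Theorem~\ref{main} does not depend on this description.

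The hypothesis $\dim H\ge2$ entered only through the choice of $w$ in Lemma~\ref{key}. In dimension one the function $g$ in that proof can be any increasing bijection of the half-line, and the theorem is false.

The proof that (i) and (iv) are equivalent makes no use of complex scalars. This equivalence therefore holds on every real Hilbert space of dimension at least two as well. For real matrices, \v Semrl \cite{Se4} obtains the formula for all order embeddings of a domain, without assuming that the image is open. Automatic continuity results of that kind, including \cite[Theorem 1.2]{MS}, are a separate matter that we have not treated.

\end{document}
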